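\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TR}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}

\title[The Transverse S-K Model]{A Short Proof of the Thermodynamic Limit for the Transverse Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Crawford's theorem that the Sherrington--Kirkpatrick model in a transverse field has a limiting free energy. A quadratic penalty on the self overlap makes the pressure exactly superadditive, and the cost of the penalty is absorbed by a small change of the transverse field. We also reprove the accompanying universality and concentration bounds.
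\end{abstract}

\maketitle

\section{Introduction}

Guerra and Toninelli \cite{GT1} showed by interpolation that the quenched pressure of the classical Sherrington--Kirkpatrick (S-K) model is superadditive, so that its thermodynamic limit exists. For general spins the self overlap is not constant and spoils the sign in their argument. They dealt with this in \cite{GT2} by confining the self overlap to small cells. Crawford \cite{Cr} carried that method over to the S-K model in a transverse field, where spins become paths and the self overlap becomes a function of two times. He also proved universality with respect to the disorder, extending \cite{CH}. The limit was later identified by Adhikari and Brennecke \cite{AB} and by Manai and Warzel \cite{MW}. Their proofs approximate the paths by finite dimensional vectors and invoke the Parisi formula for vector spins \cite{Pan,Chen}. A recent convergence proof for finite dimensional spins \cite{Ho} needs no convexity, but relies on the Parisi equation and the Brascamp--Lieb inequality.

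Here we reduce the existence of the limit to two short lemmas. In the path integral we penalize the squared distance from the self overlap to a fixed kernel $q$. The first lemma says that the penalized pressure is exactly superadditive for every $q$. The second says that for the best $q$ the penalty costs $o(N)$. Fekete's lemma then finishes the proof. No set of paths is discarded, so we need no estimate on paths with many jumps. There are no errors to accumulate along subsequences, no approximating spin glass, and no Parisi formula. The probabilistic inputs are Gaussian integration by parts and Gaussian concentration.

Most of the ingredients have a history. Subtracting half the variance to cancel the diagonal term in an interpolation is the mechanism of Kahane's convexity inequality \cite{Ka}. In spin glasses it is known as the self overlap correction \cite{MP,Chen}. After the square is expanded, our penalized integral is, up to a constant, the corrected and linearly tilted integral of \cite{MW}, and our supremum over $q$ corresponds to the outer supremum in their formula. Selecting one self overlap by concentration goes back to \cite{GT2}, and the use of a time grid and of jump counts goes back to \cite{Cr}. The step we have not found elsewhere is the direct removal of the penalty at finite $N$ in Lemma~\ref{cost}. The error made in rounding a path to a grid is linear in its number of jumps, and an exponential weight on jumps is just a change of the transverse field.

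To define the model, let $S^{(x)}_j,S^{(z)}_j$ be the Pauli operators, with eigenvalues $\pm1$, acting on the $j$th factor of $(\mathbb C^2)^{\otimes N}$. Given independent standard Gaussians $g_{ij}$, the Hamiltonian and partition function are
\begin{equation}\label{model}
-\mathcal H_N(\lambda)=\frac1{2\sqrt N}\sum_{i,j=1}^N g_{ij}S^{(z)}_iS^{(z)}_j+\lambda\sum_{j=1}^N S^{(x)}_j,
\qquad Z_N(\lambda)=\TR e^{-\beta\mathcal H_N(\lambda)} .
\end{equation}

Section~\ref{Results} states the results. Section~\ref{Universality} treats universality and fluctuations. Section~\ref{Pressure} proves the existence of the limit, using from Section~\ref{Universality} only the standard bounds \eqref{lip} and \eqref{gauss}.

\section{Results}\label{Results}

The first two statements concern an arbitrary finite dimensional quantum system. Let $A$ and $X_1,\dots,X_d$ be deterministic self adjoint operators, and let $\|\cdot\|$ denote the operator norm. Let $\xi_1,\dots,\xi_d$ be independent copies of a random variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|^3<\infty$. For $\beta\in\mathbb R$ put
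\[
Z(\beta,\xi)=\TR\exp\Big(A+\beta\sum_{k=1}^d\xi_kX_k\Big),\qquad
\alpha(\beta,\xi)=\E\log Z(\beta,\xi).
\]
We write $g$ in place of $\xi$ when the disorder is standard Gaussian.

\begin{theorem}\label{uni}
Let $\Gamma=|\beta|^3\,\E|\xi|^3\sum_k\|X_k\|^3$. For a universal constant $c$,
\[
|\alpha(\beta,\xi)-\alpha(\beta,g)|\le 9\,\Gamma,\qquad
\E|\log Z(\beta,\xi)-\alpha(\beta,\xi)|^3\le c\sqrt d\;\Gamma .
\]
\end{theorem}

For a sequence of $N$-particle systems with $\sum_k\|X_k\|^3=o(N)$, dividing these bounds by $N$ and $N^3$ gives \cite[Theorem~2.1]{Cr}.

\begin{proposition}\label{conc}
For every $u>0$,
\[
\PP\big(|\log Z(\beta,g)-\alpha(\beta,g)|\ge u\big)\le
2\exp\Big(-\frac{u^2}{2\beta^2\sum_k\|X_k\|^2}\Big).
\]
\end{proposition}

\begin{remark}
The factor $2$ in the denominator is missing from the statement of \cite[Proposition~2.3]{Cr}, although the proof there produces it. The example $d=1$, $X_1=\mathrm{Id}$ shows that it is needed.
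\end{remark}

The main result is \cite[Theorem~2.5]{Cr}.

\begin{theorem}\label{main}
For all $\beta,\lambda>0$, the model \eqref{model} has a finite limiting free energy
\[
\lim_{N\to\infty}\frac{-1}{\beta N}\,\E\log Z_N(\lambda).
\]
In addition, for all $N\ge1$ and $u>0$,
\begin{equation}\label{tail}
\PP\Big(\Big|\frac1N\log Z_N(\lambda)-\frac1N\E\log Z_N(\lambda)\Big|\ge u\Big)\le 2e^{-2Nu^2/\beta^2}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{tail} and the Borel--Cantelli lemma, the free energy also converges almost surely. For \eqref{model} we have $\sum_k\|X_k\|^3=\sqrt N/8$, so by Theorem~\ref{uni} the quenched limit is the same for every admissible $\xi$. Mixed even $p$-spin interactions are covered in Remark~\ref{pspin}.
\end{remark}

\section{Universality and Fluctuations}\label{Universality}

Everything in this section follows from one classical trace inequality.

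\begin{lemma}\label{trace}
If $A$ is self adjoint and $B$ is any operator, then $|\TR e^{A+B}|\le e^{\|B\|}\TR e^A$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(v_k)$ in which $A+B$ is triangular. The eigenvalues of $A+B$ are then the numbers $(v_k,(A+B)v_k)$. By Jensen's inequality for the spectral measures of $A$,
\[
|\TR e^{A+B}|\le e^{\|B\|}\sum_k e^{(v_k,Av_k)}\le e^{\|B\|}\sum_k(v_k,e^Av_k).\qedhere
\]
\end{proof}

When $B$ is also self adjoint we may exchange $A$ and $A+B$, and so
\begin{equation}\label{lip}
|\log\TR e^{A+B}-\log\TR e^A|\le\|B\|.
\end{equation}
We also recall Gaussian concentration \cite[Theorems~5.5 and~5.6]{BLM}. If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then for $s,u>0$,
\begin{equation}\label{gauss}
\E e^{s(F-\E F)}\le e^{s^2L^2/2},\qquad \PP(|F-\E F|\ge u)\le2e^{-u^2/(2L^2)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{conc}]
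By \eqref{lip} and the Cauchy--Schwarz inequality, $\log Z(\beta,g)$ is Lipschitz in $g$ with $L^2=\beta^2\sum_k\|X_k\|^2$. Apply \eqref{gauss}. (This route is taken in \cite[Appendix~C]{LRRS}.)
\end{proof}

For universality we use Lindeberg's replacement method, as in \cite{Cha} and, for quantum spins, \cite{AGK}. It requires a third derivative bound, which we get from Cauchy's estimate.

\begin{lemma}\label{third}
For self adjoint $A$ and $X$, the function $f(x)=\log\TR e^{A+xX}$ satisfies $|f'''(x)|\le20\|X\|^3$ for all real $x$.
\end{lemma}

\begin{proof}
After changing $A$ and rescaling, we may take $x=0$ and $\|X\|=1$. The entire function $\phi(z)=\TR e^{A+zX}/\TR e^A$ obeys $|\phi(z)|\le e^{|z|}$ by Lemma~\ref{trace}. Cauchy's estimate on $|z|=2$ gives $|\phi''(0)|\le e^2/2<4$ and $|\phi'''(0)|\le3e^2/4<6$. Also $|\phi'(0)|=|f'(0)|\le1$ by \eqref{lip}. The bound follows because $f'''=\phi'''-3\phi'\phi''+2(\phi')^3$ at $0$.
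\end{proof}

\begin{proof}[Proof of Theorem~\ref{uni}]
Replace the $\xi_k$ by independent Gaussians one at a time. At step $k$, condition on the other variables and expand $\log Z$ to second order about $0$ in the $k$th one. The first two moments of $\xi$ and $g$ agree, so by Lemma~\ref{third} the expectation changes by at most
\[
\tfrac{20}6\,|\beta|^3\|X_k\|^3\big(\E|\xi|^3+\E|g|^3\big)\le9\,|\beta|^3\|X_k\|^3\,\E|\xi|^3 .
\]
Here we used $\E|g|^3<1.6$ and $\E|\xi|^3\ge1$. Summing over $k$ proves the first bound.

The second bound is proved as in \cite{CH,Cr}. Let $\Delta_k$ be the martingale increments of $\log Z(\beta,\xi)$ as $\xi_1,\dots,\xi_d$ are revealed. Resampling $\xi_k$ and using \eqref{lip} gives $|\Delta_k|\le|\beta|\|X_k\|(|\xi_k|+\E|\xi|)$. Burkholder's inequality \cite{Bu} states that $\E|\sum_k\Delta_k|^3\le c'\,\E(\sum_k\Delta_k^2)^{3/2}$ with $c'$ universal. By H\"older's inequality the right side is at most $c'\sqrt d\sum_k\E|\Delta_k|^3\le8c'\sqrt d\,\Gamma$.
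\end{proof}

\section{Existence of the Pressure}\label{Pressure}

We first recall the Feynman--Kac representation. Consider right continuous paths $[0,1]\to\{-1,1\}$ with an even number $n$ of jumps, at times $0<t_1<\dots<t_n<1$. Let $\nu_\lambda$ be the measure on such paths that sums over the initial value and over $n$, and integrates the jump times against $(\beta\lambda)^n\dd t_1\cdots\mathrm dt_n$. Its total mass is $2\cosh\beta\lambda$. For an $N$-tuple of paths $\sigma=(\sigma_1,\dots,\sigma_N)$, put
\[
\zeta_N(\sigma)=\frac\beta{2\sqrt N}\sum_{i,j=1}^Ng_{ij}\int_0^1\sigma_i(t)\sigma_j(t)\dd t .
\]
Then
\begin{equation}\label{FK}
Z_N(\lambda)=\int e^{\zeta_N(\sigma)}\,\nu_\lambda^{\otimes N}(\mathrm d\sigma).
\end{equation}
Indeed, write $-\beta\mathcal H_N(\lambda)=U+\beta\lambda B$ with $B=\sum_jS^{(x)}_j$, and take the trace of the Dyson series
\[
e^{U+\beta\lambda B}=\sum_{n\ge0}(\beta\lambda)^n\int_{0<t_1<\dots<t_n<1}e^{t_1U}Be^{(t_2-t_1)U}B\cdots Be^{(1-t_n)U}\dd t_1\cdots\mathrm dt_n
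\]
in the joint eigenbasis of the $S^{(z)}_j$. In this basis $U$ is diagonal and each $B$ flips one spin. Sorting the flips by site gives \eqref{FK}.

Write $\|\cdot\|_2$ for the norm of $L^2([0,1]^2)$, and define the overlap kernel
\[
R_{\sigma,\tau}(s,t)=\frac1N\sum_{i=1}^N\sigma_i(s)\tau_i(t),
\qquad\text{so that}\qquad
\E\,\zeta_N(\sigma)\zeta_N(\tau)=\frac{\beta^2N}4\|R_{\sigma,\tau}\|_2^2 .
\]
For a deterministic $q\in L^2([0,1]^2)$, define the penalty, the penalized partition function and its quenched pressure by
\begin{gather*}
V_N(\sigma)=\frac{\beta^2N}8\|R_{\sigma,\sigma}-q\|_2^2,\\
W_N(q)=\int e^{\zeta_N(\sigma)-V_N(\sigma)}\,\nu_\lambda^{\otimes N}(\mathrm d\sigma),\qquad
w_N(q)=\E\log W_N(q).
\end{gather*}

\begin{lemma}\label{super}
For every $q$ and all $N_1,N_2\ge1$, we have $w_{N_1+N_2}(q)\ge w_{N_1}(q)+w_{N_2}(q)$.
\end{lemma}

\begin{proof}
Let $N=N_1+N_2$ and split $\sigma=(\sigma',\sigma'')$ into blocks of sizes $N_1$ and $N_2$. Let $\tilde\zeta(\sigma)=\zeta_{N_1}(\sigma')+\zeta_{N_2}(\sigma'')$, with the three fields $\zeta_N,\zeta_{N_1},\zeta_{N_2}$ independent. The covariance of $\tilde\zeta$ minus that of $\zeta_N$ is
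\[
D(\sigma,\tau)=\frac{\beta^2}4\Big(N_1\|R_{\sigma',\tau'}\|_2^2+N_2\|R_{\sigma'',\tau''}\|_2^2-N\|R_{\sigma,\tau}\|_2^2\Big).
\]
Since $NR_{\sigma,\tau}=N_1R_{\sigma',\tau'}+N_2R_{\sigma'',\tau''}$, convexity gives $D\ge0$. By the same identity, the terms containing $q$ cancel when the squares in the penalties are expanded, leaving
\[
V_{N_1}(\sigma')+V_{N_2}(\sigma'')-V_N(\sigma)=\tfrac12D(\sigma,\sigma).
\]
Hence the function
\[
\varphi(r)=\E\log\int\exp\Big(\sqrt r\,\zeta_N(\sigma)+\sqrt{1-r}\,\tilde\zeta(\sigma)-V_N(\sigma)-\frac{1-r}2D(\sigma,\sigma)\Big)\nu_\lambda^{\otimes N}(\mathrm d\sigma)
\]
has $\varphi(0)=w_{N_1}(q)+w_{N_2}(q)$ and $\varphi(1)=w_N(q)$. The exponent involves finitely many Gaussians with bounded coefficients, so $\varphi$ is continuous on $[0,1]$, and on $(0,1)$ we may differentiate and integrate by parts. Let $\langle\cdot\rangle_r$ average over two independent samples $\sigma,\tau$ from the Gibbs measure of this integral. Then
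\[
\varphi'(r)=\tfrac12\E\big\langle D(\sigma,\tau)-D(\sigma,\sigma)\big\rangle_r+\tfrac12\E\big\langle D(\sigma,\sigma)\big\rangle_r
=\tfrac12\E\big\langle D(\sigma,\tau)\big\rangle_r\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{cost}
For all integers $N,m\ge1$,
\[
0\le\E\log Z_N(\lambda)-\sup_qw_N(q)\le m^3\log(N+1)+\Big(\beta^3\lambda+\frac{\beta^2}8\Big)\frac Nm .
\]
\end{lemma}

\begin{proof}
The lower bound holds because $V_N\ge0$. For the upper bound, round each path to a time grid by setting $\hat\sigma(t)=\sigma(\lfloor mt\rfloor/m)$. The kernel $R_{\hat\sigma,\hat\sigma}$ is constant on each of $m^2$ squares, with $N+1$ possible values on each. It therefore ranges over a deterministic set $\mathcal Q$ with $|\mathcal Q|\le(N+1)^{m^2}$.

Let $J_i$ be the number of jumps of $\sigma_i$, and let $J=\sum_iJ_i$. The paths $\sigma_i$ and $\hat\sigma_i$ differ on a set of length at most $J_i/m$. So $\sigma_i(s)\sigma_i(t)$ and $\hat\sigma_i(s)\hat\sigma_i(t)$ differ on a set of area at most $2J_i/m$. By convexity,
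\[
N\|R_{\sigma,\sigma}-R_{\hat\sigma,\hat\sigma}\|_2^2\le\sum_{i=1}^N\iint\big(\sigma_i(s)\sigma_i(t)-\hat\sigma_i(s)\hat\sigma_i(t)\big)^2\dd s\dd t\le\frac{8J}m .
\]
Thus every $\sigma$ has penalty at most $\beta^2J/m$ for some $q\in\mathcal Q$. Multiplying $\nu_\lambda^{\otimes N}$ by $e^{-\beta^2J/m}$ just replaces $\lambda$ by $\lambda e^{-\beta^2/m}$. Hence
\begin{equation}\label{key}
\sum_{q\in\mathcal Q}W_N(q)\ge\int e^{\zeta_N-\beta^2J/m}\dd\nu_\lambda^{\otimes N}
=Z_N\big(\lambda e^{-\beta^2/m}\big)\ge e^{-\beta^3\lambda N/m}Z_N(\lambda).
\end{equation}
The last step is \eqref{lip}, since the two exponents $-\beta\mathcal H_N$ differ by an operator of norm $\beta\lambda N(1-e^{-\beta^2/m})\le\beta^3\lambda N/m$.

It remains to pick out one term of the sum. The derivative of $\log W_N(q)$ in each $g_{ij}$ is at most $\beta/(2\sqrt N)$ in absolute value, so \eqref{gauss} applies with $L^2=\beta^2N/4$. We use Jensen's inequality, the subadditivity of $x\mapsto x^{1/m}$, and \eqref{gauss} with $s=1/m$ to get
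\[
\E\log\sum_{q\in\mathcal Q}W_N(q)\le m\log\sum_{q\in\mathcal Q}\E\big[W_N(q)^{1/m}\big]
\le m\log|\mathcal Q|+\max_{q\in\mathcal Q}w_N(q)+\frac{\beta^2N}{8m}.
\]
Together with \eqref{key}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p=\sup_q\sup_N w_N(q)/N$. This number is finite, because $w_1(0)>-\infty$ and, by \eqref{FK},
\[
w_N(q)\le\log\E Z_N(\lambda)\le N\big(\log(2\cosh\beta\lambda)+\beta^2/8\big).
\]
By Lemma~\ref{super} and Fekete's lemma, $w_N(q)/N\to\sup_Mw_M(q)/M$ for each $q$. The lower bound of Lemma~\ref{cost} therefore gives $\liminf_N N^{-1}\E\log Z_N(\lambda)\ge p$. Its upper bound, with $m=\lceil N^{1/4}\rceil$, gives
\[
\frac1N\E\log Z_N(\lambda)\le p+O\big(N^{-1/4}\log N\big).
\]
So the free energy converges to $-p/\beta$.

Finally, \eqref{tail} is Proposition~\ref{conc} at level $Nu$, with $A=\beta\lambda\sum_jS^{(x)}_j$ and $X_{ij}=S^{(z)}_iS^{(z)}_j/(2\sqrt N)$, for which $\sum_{i,j}\|X_{ij}\|^2=N/4$.
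\end{proof}

\begin{remark}\label{pspin}
Suppose the classical energy is a centered Gaussian field with covariance $N$ times $\theta$ of the overlap, where $\theta(x)=\sum_{k\text{ even}}a_k^2x^k$ and $\theta(1)<\infty$. The case above is $\theta(x)=x^2/4$. By Jensen's inequality, deleting the terms with $k>K$ changes $N^{-1}\E\log Z_N$ by at most $\frac12\beta^2\sum_{k>K}a_k^2$. To prove convergence we may therefore assume that $\theta$ is a polynomial. For kernels with $|q|\le1$, take
\[
V_N(\sigma)=\frac{\beta^2N}2\iint\big[\theta(R_{\sigma,\sigma})-\theta(q)-\theta'(q)(R_{\sigma,\sigma}-q)\big]\dd s\dd t .
\]
This is half the variance of $\zeta_N(\sigma)$ plus a sum of one-site terms, and $\theta$ is convex, so the proof of Lemma~\ref{super} applies. Moreover $0\le V_N\le\frac14\beta^2\theta''(1)N\|R_{\sigma,\sigma}-q\|_2^2$, and \eqref{gauss} holds with $L^2=\beta^2\theta(1)N$. Hence Lemma~\ref{cost} and Theorem~\ref{main} hold with different constants.
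\end{remark}

\end{document}
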